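\documentclass{llncs}

\usepackage{amsmath,amssymb,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Xs}{\mathsf{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A Characterization of the Codes that Extend to Equal Entropy Factor Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We solve the extension problem for factor codes between mixing shifts of finite type of equal entropy. Let $X$ and $Y$ be two such shifts, with $Y$ a factor of $X$. We prove that a code from a subshift of finite type of $X$ into $Y$ extends to a factor code from $X$ onto $Y$ if and only if it is preinjective. In particular, every preinjective code from a subshift of finite type of a full shift into that full shift is the restriction of a surjective cellular automaton. The corresponding theorem for closing codes is due to Ashley. Our proof uses unbordered markers, supplied by an entropy gap, to cancel the unwanted eigenvalues of an auxiliary shift. We also characterize the extendable codes on arbitrary subshifts, and show that extendability is decidable on sofic ones.
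\end{abstract}

\section{Introduction}

Existence theorems for factor codes often have a stronger form, in which the code is prescribed on a subsystem. This leads to the \emph{extension problem}: given subshifts $Z \subset X$ and $Y$ and a code $f : Z \to Y$, when is $f$ the restriction of a factor code from $X$ onto $Y$? See the introduction of \cite{JuLe} for an overview. The basic case is that of mixing shifts of finite type $X$ and $Y$, and we must of course assume that $Y$ is a factor of $X$.

When $h(X) > h(Y)$, there is no further obstruction: every code on a proper subshift extends \cite{Bo83,BoTu84,Ju11}. When the entropies are equal, the known results concern special classes of codes. Boyle \cite{Bo88} extended conjugacies between subsystems after passing to powers of the shift. Ashley \cite{As93} proved that if $Y$ is a right-closing factor of $X$, then every right-closing code on a subshift of finite type of $X$ extends to a right-closing factor code. Jung and Lee \cite{JuLe} showed that the analogue for bi-closing codes is false, but that such codes can be extended if one is free to choose the larger domain. None of these results applies to a code that is neither left- nor right-closing. To our knowledge, the general problem has remained open even when $X = Y$ is a full shift, where it asks which partially defined cellular automata can be completed to surjective ones.

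In this article, we settle the equal entropy case. A factor code that preserves entropy cannot identify two points that differ in only finitely many coordinates, so $f$ must be preinjective. We show that for $Z$ of finite type nothing more is needed. We make no closing assumption, either on $f$ or on the factor code assumed to exist.

The proof has two stages. We first build a shift of finite type $W$ that contains a copy of $Z$ and factors onto $Y$ by an extension of $f$. We then map $X$ onto $W$ using Ashley's theorems. The difficulty is that the second stage requires control of the dimension module of $W$, while adjoining $Z$ creates new eigenvalues. We remove these by inserting corrections at long marker words, of which there are enough because $h(Z) < h(Y)$. Long markers cannot affect short periodic orbits, so these need a separate device: each short orbit that we add is paid for by replacing an old one with a longer orbit.

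Several ingredients have a history. Completing an unambiguous structure with the help of an unbordered word is the method of Ehrenfeucht and Rozenberg \cite{EhRo86}. Lengthening periodic orbits is the idea of Boyle's Covering Lemma \cite{Bo83}. The $2 \times 2$ identity in Lemma~\ref{lem:Corrections} is a form of Whitehead's lemma.

The last section contains examples, the characterization for an arbitrary subshift $Z$, and an algorithm for sofic $Z$.

\section{Definitions and Useful Lemmas}

We follow the terminology of \cite{LiMa95}. A \emph{code} is a continuous shift-commuting map between subshifts, and a \emph{factor code} is a surjective one. A \emph{cellular automaton} is a code from a full shift to itself. We abbreviate `shift of finite type' as SFT, and write $h$ for entropy.

\begin{definition}
A code is \emph{preinjective} if it never identifies two distinct points that differ in only finitely many coordinates. It is \emph{right-closing} if it never identifies two distinct left-asymptotic points. Left-closing codes are defined symmetrically.
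\end{definition}

Graphs are finite and directed, and $\Xs_G$ is the edge shift of $G$. A graph is \emph{essential} if every vertex has an incoming and an outgoing edge. A \emph{loop} at a vertex is a nonempty path from that vertex to itself. In a point $y \in \Xs_G$, \emph{position} $n$ is the place between the edges $y_{n-1}$ and $y_n$. Thus $y_{[n,n')}$ starts at position $n$ and ends at position $n'$.

Matrices act on column vectors, so the $(j,i)$ entry of an adjacency matrix counts edges from $i$ to $j$. We identify a $0$-$1$ vector with its support.

\begin{definition}
A \emph{diamond} of a graph homomorphism is a pair of distinct paths with the same initial vertex, the same terminal vertex and the same image. A set of words is \emph{mutually unbordered} if two distinct occurrences of its words never overlap.
\end{definition}

A homomorphism on an essential graph induces a preinjective code exactly when it has no diamond. The next lemma is \cite[Theorem~8.1.16 and Corollary~4.4.9]{LiMa95}.

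\begin{lemma}
\label{lem:GoE}
Let $X$ be an irreducible SFT. A code $F$ on $X$ is preinjective if and only if $h(F(X)) = h(X)$. Every proper subshift of $X$ has entropy less than $h(X)$.
\end{lemma}

We use three theorems of Ashley. Part (b) is a special case of the main result of \cite{As91}.

\begin{lemma}[Ashley]
\label{lem:Ashley}
Let $X$ and $Y$ be mixing SFTs.
\begin{enumerate}[(a)]
\item \cite{As90} If $h(X) = h(Y)$ and $Y$ is a factor of $X$, then there is a factor code $X \to Y$ of degree one.
\item \cite{As91} If $X$ and $Y$ are shift equivalent, then there is a right-closing factor code $X \to Y$.
\item \cite{As93} If there is a right-closing factor code $X \to Y$, then every right-closing code from an SFT $Z \subset X$ into $Y$ extends to a right-closing factor code $X \to Y$.
\end{enumerate}
\end{lemma}

Of degree one we only need the following consequence \cite[Theorem~9.1.11]{LiMa95}. If such a code is induced by a graph homomorphism $G \to H$, then there is a \emph{magic word}: a path $b$ in $H$, all of whose preimages use the same edge at some fixed coordinate.

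For an endomorphism $M$ of a finitely generated abelian group $L$, the \emph{dimension module} $\Delta(M)$ is the direct limit of $L \xrightarrow{M} L \xrightarrow{M} \cdots$, together with the automorphism induced by $M$. Two primitive matrices are shift equivalent exactly when their dimension modules are isomorphic \cite[Theorems~7.3.6 and~7.5.7]{LiMa95}. Since direct limits are exact, we have the following.

\begin{lemma}
\label{lem:Limit}
Let $U \subset T \subset L$ be $M$-invariant subgroups. If $M$ is nilpotent on $U$ and on $L/T$, then $\Delta(M)$ is isomorphic to the dimension module of the map induced on $T/U$.
\end{lemma}

In particular, deleting a vertex with no incoming edge or no outgoing edge does not change the dimension module of a graph. So graphs with conjugate edge shifts have isomorphic dimension modules, whether or not they are essential.

\section{Extending Codes at Equal Entropy}
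\label{sec:Main}

Our main result is the following.

\begin{theorem}
\label{thm:Main}
Let $X$ and $Y$ be mixing SFTs of equal entropy such that $Y$ is a factor of $X$. Let $Z \subset X$ be an SFT and let $f : Z \to Y$ be a code. Then $f$ extends to a factor code from $X$ onto $Y$ if and only if $f$ is preinjective.
\end{theorem}

By Lemma~\ref{lem:GoE}, every factor code $X \to Y$ is preinjective, and so are its restrictions. This proves `only if'. The same lemma proves `if' when $Z = X$, and the case $Z = \emptyset$ is trivial. The remaining case reduces to the next statement.

\begin{proposition}
\label{prop:Main}
In the setting of Theorem~\ref{thm:Main}, let $\emptyset \neq Z \neq X$ and let $f$ be preinjective. Then there are a mixing SFT $W$ shift equivalent to $X$, an injective code $\iota : Z \to W$ and a factor code $\psi : W \to Y$ with $\psi \circ \iota = f$.
\end{proposition}

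Indeed, $\iota$ is right-closing, so by Lemma~\ref{lem:Ashley}(b) and (c) it extends to a factor code $\chi : X \to W$. Then $\psi \circ \chi$ is the required extension of $f$.

The rest of this section proves Proposition~\ref{prop:Main}. Fix a factor code $\pi : X \to Y$ of degree one. After passing to a higher block presentation of $X$, we may assume the following:
\begin{itemize}
\item $X = \Xs_G$ and $Y = \Xs_H$ for primitive graphs $G$ and $H$;
\item $Z = \Xs_\Gamma$ for an essential subgraph $\Gamma$ of $G$;
\item $\pi$ and $f$ are induced by homomorphisms $\pi : G \to H$ and $f : \Gamma \to H$.
\end{itemize}
Neither homomorphism has a diamond. We speak of the \emph{$\pi$-label} and the \emph{$f$-label} of a path. By Lemma~\ref{lem:GoE} we can fix numbers with
\[ 1 \leq e^{h(Z)} < \theta < \theta_1 < e^{h(Y)}. \]
Then $\Gamma$ has $O(\theta^n)$ paths of length $n$. Also $f(Z) \cup \pi(Z) \neq Y$, so we can fix a path $\kappa$ in $H$ that is neither the $f$-label nor the $\pi$-label of a path in $\Gamma$.

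We will build $W$ from four ingredients:
\begin{itemize}
\item $\CC_\ell$, a supply of unbordered words;
\item $M_a$, the transitions of an automaton that contains $\Gamma$;
\item $K_U$ and $K_V$, corrections that cancel its unwanted eigenvalues;
\item $N_w$, transitions that carry out these corrections at markers.
\end{itemize}

\subsection{Finding Room for Markers: $\CC_\ell$}

For a path $w$ in $H$ from $i$ to $j$, let $G_w$ be the matrix, with columns indexed by $\pi^{-1}(i)$ and rows by $\pi^{-1}(j)$, that counts the paths in $G$ with $\pi$-label $w$. Since $\pi$ is onto and has no diamond, $G_w$ is a nonzero $0$-$1$ matrix. We have $G_{ww'} = G_{w'} G_w$.

Let $b$ be a magic word. Then $G_b = \rho_0 \lambda_0$ for a $0$-$1$ column $\rho_0$ and a $0$-$1$ row $\lambda_0$. A \emph{right pattern} at $j$ is a column $G_w \rho_0$, where $w$ leads from the end of $b$ to $j$. A \emph{left pattern} at $i$ is a row $\lambda_0 G_w$, where $w$ leads from $i$ to the start of $b$. Throughout, $\rho$ denotes a right pattern and $\lambda$ a left pattern.

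\begin{lemma}
\label{lem:Patterns}
\begin{enumerate}[(a)]
\item Patterns are nonzero $0$-$1$ vectors. Every vertex of $G$ belongs to some left pattern and to some right pattern.
\item If $\lambda$ and $\rho$ are patterns at the same vertex, then $\lambda \rho = 1$.
\item Fix a vertex $o$ of $H$. There are $r \geq 1$, paths $P_\lambda$ from the vertex of $\lambda$ to $o$, and paths $S_\rho$ from $o$ to the vertex of $\rho$, all of length $r$, such that $G_{P_\lambda c S_\rho} = \rho \lambda$ for every loop $c$ at $o$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrices $G_{bw} = (G_w \rho_0)\lambda_0$ and $G_{wb} = \rho_0(\lambda_0 G_w)$ are nonzero $0$-$1$ matrices, and $G$ is irreducible. This gives (a). If $\rho = G_w \rho_0$ and $\lambda = \lambda_0 G_{w'}$, then $G_{bww'b} = \rho_0 (\lambda\rho) \lambda_0$, which gives (b).

For (c), if $\lambda = \lambda_0 G_w$, take $P_\lambda = wbw'$ with $w'$ ending at $o$. If $\rho = G_w \rho_0$, take $S_\rho = w''bw$ with $w''$ starting at $o$. There are finitely many patterns and $H$ is primitive, so all these paths can be given the same length. Now $G_{P_\lambda} = \rho' \lambda$ and $G_{S_\rho} = \rho \lambda'$ for patterns $\rho'$ and $\lambda'$ at $o$. Since $G_c \rho'$ is a right pattern, $\lambda' G_c \rho' = 1$ by (b). \qed
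\end{proof}

\begin{lemma}
\label{lem:Cores}
There are a loop $g$ at $o$ and, for all large $\ell$, sets $\CC_\ell$ of loops at $o$ of length $\ell$, such that
\begin{enumerate}[(a)]
\item $|\CC_\ell| \geq \theta_1^{\ell - O(1)}$;
\item $\CC_\ell \cup \CC_{\ell+1}$ is mutually unbordered;
\item every word of $\CC_\ell$ begins with $g$, and contains an occurrence of $\kappa$ at distance more than $r$ from both of its ends;
\item distinct occurrences of $g$ start more than $2r+2$ positions apart.
\end{enumerate}
\end{lemma}

\begin{proof}
Every loop at $o$ factors uniquely into first return loops, which we regard as letters. Since $h(Y) > 0$, there are two distinct letters $p_0$ and $p_1$. Let $\kappa'$ be a loop at $o$ that contains $\kappa$ at distance more than $r$ from both ends. Choose $k > \max(|\kappa'|, 2r+2)$ so large that there are at least $\theta_1^{k + |p_1|}$ loops at $o$ of each of the lengths $k-2$ and $k-1$. Put $g = p_0^k p_1$, and let $\CC_\ell$ consist of the words of length $\ell$ of the form
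\[ p_0^k p_1 \; p_{\ell \bmod 2} \, p_1 \; \kappa' p_1 \; x_1 p_1 \cdots x_n p_1, \]
where each $x_j$ is a loop at $o$ of length $k-2$ or $k-1$. Every large integer is a sum of terms equal to $k-2+|p_1|$ or $k-1+|p_1|$. Fixing one such sum and varying the $x_j$ gives (a), and (c) is clear.

Overlapping occurrences of loops at $o$ are aligned by the visits to $o$, so they overlap as words in the letters. Each of our words begins with $p_0^k$, contains $p_0^k$ nowhere else, and ends with $p_1$. Hence one cannot start strictly inside another. Two distinct ones cannot start at the same position either, since words of lengths $\ell$ and $\ell+1$ differ in their $(k+2)$th letter. This proves (b). Occurrences of $g$ are disjoint for the same reason, which proves (d). \qed
\end{proof}

\subsection{Running $f$ Alongside $\pi$: $M_a$}

Let $m$ be a large integer, to be fixed in Section~\ref{sec:Markers}. Everything chosen so far, and every constant implied by $O(\cdot)$, is independent of $m$.

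For a vertex $q$ of $\Gamma$ and a path $w$ in $H$, possibly empty, consider the set of ends of the paths in $\Gamma$ that start at $q$ and have $f$-label $w$. Let $\JJ$ be the family of all nonempty sets obtained in this way. It contains the singletons. For $J \in \JJ$ and an edge $a$ of $H$, let $Ja$ be the set of ends of the edges of $\Gamma$ that start in $J$ and have $f$-label $a$. Then $Ja$ is empty or belongs to $\JJ$. Since $f$ has no diamond, each vertex of $Ja$ is the end of exactly one such edge.

For each vertex $i$ of $H$ we define a set $Q_i$ of \emph{states}, of three kinds:
\begin{itemize}
\item \emph{copy states} $[q]$, where $q$ is a vertex of $\Gamma$ with $f(q) = i$;
\item \emph{phase states} $[s,\varphi]$, where $s$ is a vertex of $G$ with $\pi(s) = i$, and $\varphi \in \Z/m$;
\item \emph{tracking states} $[J,\rho,\alpha]$, where $J \in \JJ$ lies in $f^{-1}(i)$, $\rho$ is a right pattern at $i$, and $\alpha \in \Z/m$.
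\end{itemize}
The copy states will carry the new copy of $Z$. The phase states carry $X$, with the old copy of $Z$ replaced by an $m$-fold cover. The tracking states remember which copy states are in use, and this will prevent diamonds.

We regard the states as the standard basis of $\Z^{Q_i}$, and write $\omega^*$ for the row dual to a state $\omega$. Put
\[ \hat s = \sum_{\varphi} [s,\varphi], \qquad \hat\rho = \sum_{s \in \rho} \hat s, \qquad \hat d = d + \sum_{q \in J} [q] \quad \text{for } d = [J,\rho,\alpha]. \]
We call the $0$-$1$ vectors $\hat\rho$ and $\hat d$ \emph{ports} of type $\rho$. By Lemma~\ref{lem:Patterns}(a), every state belongs to a port. The following vectors form a basis of $\Z^{Q_i}$:
\[ \hat d - \hat\rho \quad (d = [J,\rho,\alpha]); \qquad\quad \hat s; \qquad\quad [q] \text{ and } [s,\varphi] \quad (\varphi \neq 0). \]
Let $U_i$ be the span of the first group, let $T_i$ be the span of the first two groups, and let $V_i = \Z^{Q_i}/T_i$. We use the three groups as bases of $U_i$, $T_i/U_i$ and $V_i$. In particular, $T_i/U_i = \Z^{\pi^{-1}(i)}$, and a port of type $\rho$ has class $\rho$ in this quotient.

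\begin{definition}
Let $w$ be a path in $H$ from $i$ to $j$. A nonnegative integer matrix $\Z^{Q_i} \to \Z^{Q_j}$ is \emph{admissible for $w$} if it maps ports to ports, $U_i$ into $U_j$ and $T_i$ into $T_j$, and induces $G_w$ from $T_i/U_i$ to $T_j/U_j$.
\end{definition}

Since every state belongs to a port, admissible matrices are $0$-$1$ matrices.

For an edge $a$ of $H$ from $i$ to $j$, we define $M_a : \Z^{Q_i} \to \Z^{Q_j}$ as follows.
\begin{itemize}
\item $M_a[q]$ is the sum of $[q']$ over the edges $q \to q'$ of $\Gamma$ with $f$-label $a$.
\item $M_a[s,\varphi]$ is a sum over the edges $s \to s'$ of $G$ with $\pi$-label $a$. An edge of $\Gamma$ contributes $[s',\varphi+1]$. Any other edge contributes $\hat s'$ if $\varphi = 0$, and nothing if $\varphi \neq 0$.
\item $M_a[J,\rho,\alpha]$ is $[Ja, G_a\rho, \alpha+1]$ if $Ja \neq \emptyset$, and $\widehat{G_a\rho}$ otherwise.
\end{itemize}

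\begin{lemma}
\label{lem:Default}
The matrix $M_a$ is admissible for $a$. The product of these matrices along $\kappa$ induces the zero map both on the groups $U_i$ and on the groups $V_i$.
\end{lemma}

\begin{proof}
By the second rule, $M_a \hat s$ is the sum of $\hat s'$ over the edges $s \to s'$ with $\pi$-label $a$. Hence $M_a \hat\rho = \widehat{G_a\rho}$. Let $d = [J,\rho,\alpha]$. Each vertex of $Ja$ is reached exactly once from $J$, so $M_a \hat d = \hat d'$ for $d' = [Ja, G_a\rho, \alpha+1]$ if $Ja \neq \emptyset$, and $M_a \hat d = \widehat{G_a\rho}$ otherwise. This proves admissibility.

It also shows that a basis vector of $U_i$ survives only along $f$-labels of paths in $\Gamma$. The same holds for a copy state in $V_i$. Since $\hat s' = 0$ in $V_j$, a phase state in $V_i$ survives only along $\pi$-labels of paths in $\Gamma$. The path $\kappa$ is of neither kind. \qed
\end{proof}

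\subsection{Cancelling the New Eigenvalues: $K_U$ and $K_V$}

Let $B_U$ and $B_V$ be the maps that $\sum_a M_a$ induces on $U = \bigoplus_i U_i$ and $V = \bigoplus_i V_i$. Their eigenvalues are the ones we must remove. The phases were introduced so that this can be done with terms of high degree only.

\begin{lemma}
\label{lem:Corrections}
There are matrices $K_U$ and $K_V$, with entries in $\Z z^m + \Z z^{m+1}$, such that
\[ \det(I - zB_U - K_U) = \det(I - zB_V - K_V) = 1. \]
The absolute values of all their coefficients sum to $O(\theta^m)$, and no coefficient of $K_U$ is positive.
\end{lemma}

\begin{proof}
Let $C$ be the permutation matrix of $\alpha \mapsto \alpha+1$ on $\Z/m$. Then $B_U = D \otimes C$, where $D$ counts the edges $a$ that take a pair $(J,\rho)$ to the pair $(Ja, G_a\rho)$, with $Ja \neq \emptyset$. The matrix $D$ does not depend on $m$. Each column sum of $D^m$ is at most the number of paths of length $m$ in $\Gamma$, and so is $O(\theta^m)$.

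Let $K_U$ be $-z^m D^m$ in the block from phase $0$ to phase $0$, and zero elsewhere. The block of $I - zB_U - K_U$ on the phases $1,\ldots,m-1$ is unitriangular. Its Schur complement is $I + z^mD^m - (zD)^m = I$. So the determinant is $1$.

Next let $A$ be the adjacency matrix of $\Gamma$, and put $t = zA$. Let $\bar C$ be the map induced by $C$ on $\Z^m/\Z(1,\ldots,1)$. In the basis $n_1,\ldots,n_{m-1}$ given by the nonzero phases,
\[ \bar C n_j = n_{j+1} \quad (j < m-1), \qquad \bar C n_{m-1} = -(n_1 + \cdots + n_{m-1}). \]
We have $B_V = A \oplus (A \otimes \bar C) \oplus 0$. The three summands correspond to the copy states, the phase states over vertices of $\Gamma$, and the remaining phase states.

The block of $I - t \otimes \bar C$ on $n_1,\ldots,n_{m-2}$ is unitriangular. Its Schur complement is $I + t + \cdots + t^{m-1}$. Let $K_V$ be supported on the copy states and the phase $n_{m-1}$ of the second summand, with block form
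\[ \begin{pmatrix} t^{m+1} - t^m & \;\; t^m \\ -t^m & \;\; 0 \end{pmatrix}. \]
After eliminating $n_1,\ldots,n_{m-2}$, we find that $\det(I - zB_V - K_V)$ is the determinant of
\[ \begin{pmatrix} (I-t)(I+t^m) & \;\; -t^m \\ t^m & \;\; I + t + \cdots + t^{m-1} \end{pmatrix}. \]
The four blocks commute, and $(I - t^m)(I + t^m) + t^{2m} = I$. So this determinant is $1$ too. Finally, the entries of $A^m$ and $A^{m+1}$ sum to $O(\theta^m)$. \qed
\end{proof}

\subsection{Carrying Out the Corrections: $N_w$}
\label{sec:Markers}

The corrections have negative coefficients, whereas transitions must be nonnegative. The next lemma overcomes this. Call a matrix \emph{admissible for $(\lambda,\rho)$} if it is admissible for the paths $P_\lambda c S_\rho$. By Lemma~\ref{lem:Patterns}(c), this does not depend on the loop $c$.

\begin{lemma}
\label{lem:Elementary}
Let $i$ and $j$ be vertices of $H$. For each of the following requirements, there are patterns $\lambda$ at $i$ and $\rho$ at $j$, and a matrix $N$ admissible for $(\lambda,\rho)$, that meet it.
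\begin{enumerate}[(a)]
\item $N$ induces zero on $U_i$ and on $V_i$, and has a $1$ in a prescribed entry.
\item $N$ induces zero on $U_i$. The induced map $V_i \to V_j$ has a prescribed entry equal to a prescribed sign $\varepsilon = \pm 1$, and all other entries zero.
\item $N$ induces zero on $V_i$. The induced map $U_i \to U_j$ has a prescribed entry equal to $-1$, and all other entries zero.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{test for $\lambda$} is a $0$-$1$ row $v$ indexed by $Q_i$ such that $v\hat s = \lambda_s$ for all $s \in \pi^{-1}(i)$, and $v \hat d = 1$ for all tracking states $d \in Q_i$. By Lemma~\ref{lem:Patterns}(b), a test takes the value $1$ on every port, so it vanishes on $U_i$. One test for $\lambda$ is
\[ v_\lambda = \sum_{s \in \lambda} [s,0]^* + \sum_d d^*, \]
where $d$ ranges over the tracking states in $Q_i$.

The coordinate function $\xi^\#$ of a basis element $\xi$ of $V_i$, viewed as a row vanishing on $T_i$, is given by
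\[ [s,\varphi]^\# = [s,\varphi]^* - [s,0]^*, \qquad [q]^\# = [q]^* - \sum_{J \ni q,\ \rho,\ \alpha} [J,\rho,\alpha]^*. \]
Hence $v_\lambda + \xi^\#$ is a test for $\lambda$, provided that $s \in \lambda$ when $\xi = [s,\varphi]$. By Lemma~\ref{lem:Patterns}(a), such a $\lambda$ exists for every $\xi$. It follows that every state belongs to some test.

(a) Let $u$ be a port of type $\rho$ and let $v$ be a test for $\lambda$. The matrix $N = uv$ maps every port to $u$, vanishes on $U_i$, has image in $T_j$, and induces $\rho\lambda$ on $T_i/U_i$. Choose $u$ and $v$ to contain the two prescribed states.

(b) Let $\xi$ and $\xi'$ be the prescribed basis elements of $V_i$ and $V_j$. Choose a port $u$ that contains the state $\xi'$, and tests $v, v'$ for the same $\lambda$ with $v - v' = \varepsilon \xi^\#$. Put
\[ N = \xi' v + (u - \xi')v' = uv' + \varepsilon\, \xi' \xi^\#. \]
The first expression shows that $N$ is nonnegative. The second shows that $N$ agrees with $uv'$ on $T_i$, so that it is admissible and vanishes on $U_i$, and that it induces $\varepsilon\, \xi' \xi^\#$ on $V_i$.

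(c) Let the prescribed basis elements correspond to the tracking states $d \in Q_i$ and $d' = [J,\rho,\alpha] \in Q_j$. For any $\lambda$ at $i$, put
\[ N = \hat d' v_\lambda - (\hat d' - \hat\rho)\, d^*. \]
The column of $N$ at $d$ is $\hat\rho$, and every other column is $\hat d'$ or zero. So $N$ is nonnegative and has image in $T_j$. It maps $\hat d$ to $\hat\rho$, and every other port to $\hat d'$. It agrees with $\hat d' v_\lambda$ modulo $U_j$, and it agrees with $-(\hat d' - \hat\rho)d^*$ on $U_i$. This gives all the required properties. \qed
\end{proof}

We now make a list of matrices, each with a length. Write $K_U$ and $K_V$ as sums of $O(\theta^m)$ matrices with a single nonzero entry $\pm z^n$, where $n \in \{m, m+1\}$ and the sign is negative in the case of $K_U$. For each summand, put on the list the matrix given by Lemma~\ref{lem:Elementary}(c) or (b), with length $n$. Also, for every ordered pair of states, put on the list a matrix from Lemma~\ref{lem:Elementary}(a) with a $1$ in the corresponding entry, with length $m$. The list has $O(\theta^m + m^2)$ items.

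Since $1 < \theta < \theta_1$, Lemma~\ref{lem:Cores}(a) lets us fix $m > 4r + |g|$ so large that each item, of length $n$ say, can be given its own word $c \in \CC_{n-2r}$. From now on, a \emph{core} is one of the words so assigned. Cores have length $m-2r$ or $m+1-2r$, which is more than $2r$.

If the item is admissible for $(\lambda,\rho)$, we call $w = P_\lambda c S_\rho$ its \emph{marker}, and denote the item by $N_w$. Thus $|w| = n$, the matrix $N_w$ is admissible for $w$, and every core belongs to exactly one marker. By construction,
\begin{equation}
\label{eq:Sum}
\sum_w z^{|w|} N_w \quad \text{induces } K_U \text{ on } U \text{ and } K_V \text{ on } V.
\end{equation}

\subsection{Assembling the Shift: $W$}

Let $y \in Y$. Occurrences of cores in $y$ are disjoint, but occurrences of markers need not be. Call an occurrence of a marker \emph{active} if at least $2r$ edges separate its core from every core occurring further to the left. Active occurrences are pairwise disjoint. They divide $y$ into \emph{pieces}, each of which is an active marker or a single edge. A position between two pieces is a \emph{cut}. The matrix of a piece is $N_w$ for a marker $w$, and $M_a$ for an edge $a$.

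A point of $W$ consists of a point $y \in Y$ and a state at every cut. The state must lie in $Q_i$, where $i$ is the vertex of $H$ at that cut. For every piece, we require that its matrix has a $1$ in the entry from the state at its left end to the state at its right end.

To present $W$ as an edge shift, record at every position the state at the last cut not to the right of it. The pieces near a position are determined by a bounded window of $y$. So there is a higher block graph $H'$ of $H$, without parallel edges, with the following properties. Each vertex $\eta$ of $H'$ determines the vertex $i(\eta)$ of $H$ at the last cut. Each edge of $H'$ determines a matrix: $M_a$ if it is a one-edge piece $a$, $N_w$ if it is the last edge of an active marker $w$, and the identity otherwise. These are the blocks of a $0$-$1$ matrix $\mathbf{M}$ on $\bigoplus_\eta \Z^{Q_{i(\eta)}}$, and $W$ is the edge shift of the graph with adjacency matrix $\mathbf{M}$.

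Let $\psi : W \to Y$ forget the states. The matrices of pieces map ports to ports, and ports are nonzero. Hence every finite sequence of consecutive pieces admits a compatible choice of states, and $\psi$ is onto by compactness.

If $x \in Z$, then $f(x)$ does not contain $\kappa$. So it contains no core, and all its positions are cuts. Let $\iota(x)$ be $f(x)$ together with the copy states of the vertices of $x$. Since $f$ has no diamond, $\iota : Z \to W$ is an injective code, and $\psi \circ \iota = f$. It remains to compute the dimension module of $W$ and to show that $W$ is mixing.

\begin{lemma}
\label{lem:Dimension}
The matrix $\mathbf{M}$ has the same dimension module as the graph $G$.
\end{lemma}

\begin{proof}
The subgroups $\mathbf{U} = \bigoplus_\eta U_{i(\eta)}$ and $\mathbf{T} = \bigoplus_\eta T_{i(\eta)}$ are invariant under $\mathbf{M}$. On $\mathbf{T}/\mathbf{U}$ we obtain the matrix built in the same way from $G_a$ and $G_w$. A point of its edge shift is a point $y \in Y$ together with a vertex of $G$ at every cut, such that consecutive vertices are joined by a path whose $\pi$-label is the piece between them. These paths are unique, so this edge shift is conjugate to $X$.

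By Lemma~\ref{lem:Limit}, it now suffices to show that $\mathbf{M}$ is nilpotent on $\mathbf{U}$ and on the quotient by $\mathbf{T}$. Let $E$ be $U$ or $V$, and let $\mathbf{M}_E$ be the corresponding induced map. In the rest of the proof, $M_a$ and $N_w$ stand for the maps they induce on the groups $E_i$.

Let $y \in Y$ satisfy $\sigma^n y = y$, and let $\PP$ be a $\sigma^n$-invariant family of pairwise disjoint occurrences of markers in $y$. Let $\tau(y,\PP)$ be the trace of the product, over one period, of $N_w$ for the members $w$ of $\PP$ and $M_a$ for the remaining edges $a$. If $\PP_y$ is the family of active occurrences, then
\[ \tr \mathbf{M}_E^n = \sum_{\sigma^n y = y} \tau(y,\PP_y). \]

We claim that $\tau(y,\PP) = 0$ whenever $\PP \neq \PP_y$. If every core occurring in $y$ is the core of a member of $\PP$, then consecutive cores are separated by at least $2r$ edges, and $\PP = \PP_y$. So some occurrence $c$ of a core is not the core of a member of $\PP$. It is then disjoint from the cores of all members, and $|c| \leq n$, by Lemma~\ref{lem:Cores}(b). By Lemma~\ref{lem:Cores}(c), it contains an occurrence of $\kappa$ that is disjoint from the members themselves. Lemma~\ref{lem:Default} now gives $\tau(y,\PP) = 0$. Therefore
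\begin{equation}
\label{eq:Trace}
\tr \mathbf{M}_E^n = \sum_{\sigma^n y = y} \; \sum_{\PP} \tau(y,\PP).
\end{equation}

Add to $H$, for every marker $w$, a new path of length $|w|$ with the same endpoints as $w$. Give the old edges the weights $M_a$. Give the last edge of the new path the weight $N_w$, and its other edges the identity. Let $\mathbf{M}'$ be the resulting block matrix. Closed paths of length $n$ in the enlarged graph correspond bijectively to pairs $(y,\PP)$, so the right side of \eqref{eq:Trace} is $\tr \mathbf{M}'^{\,n}$. Eliminating the new vertices, and using \eqref{eq:Sum} and Lemma~\ref{lem:Corrections}, we obtain
\[ \det(I - z\mathbf{M}_E) = \det(I - z\mathbf{M}') = \det(I - zB_E - K_E) = 1. \]
Hence $\mathbf{M}_E$ is nilpotent. \qed
\end{proof}

\begin{lemma}
\label{lem:Mixing}
The shift $W$ is mixing.
\end{lemma}

\begin{proof}
Take two periodic points of $W$, lying over $y$ and $y'$. We will choose a cut $n$ of $y$ and a cut $n'$ of $y'$. Let $w$ be the marker that was included to join the states at these two cuts. After shifting the second point, we may assume $n' = n + |w|$. Put
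\[ y'' = y_{(-\infty,n)} \; w \; y'_{[n',\infty)}. \]
The core of the displayed $w$ starts at $n+r$ and ends at $n'-r$. We want the pieces of $y''$ to be those of $y$ up to $n$, then $w$, and then those of $y'$ from $n'$ on.

\emph{The choice of $n$.} It is enough that no core of $y''$ ends in $(n-r, n+r]$. For then $w$ is active, and every earlier core ends at or before $n-r$, so whether it belongs to an active marker is determined by $y_{(-\infty,n)}$. There are two cases.
\begin{itemize}
\item If $y$ has an active marker, let $n$ be its right end. A core ending in $(n-r,n+r]$ would overlap the core of this marker, which ends at $n-r$.
\item Otherwise, all positions of $y$ are cuts. A core ending in $(n-r,n+r]$ would start in $[n+r-m,\, n+3r-m]$, with an occurrence of $g$ that lies in $y_{(-\infty,n)}$. By Lemma~\ref{lem:Cores}(d), we can choose $n$ so that no occurrence of $g$ in $y$ starts in this interval.
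\end{itemize}

\emph{The choice of $n'$.} There are three cases.
\begin{itemize}
\item If $y'$ has an active marker, let $n'$ be its left end. Its core is the next core after that of $w$, at distance $2r$, so this marker is active in $y''$.
\item If $y'$ contains a core but no active marker, let $n'$ be the start of a core. This is the next core after that of $w$, at distance $r$, so it does not belong to an active marker of $y''$.
\item If $y'$ contains no core, let $n'$ be arbitrary. Any core of $y''$ after that of $w$ starts before $n'$, so it does not belong to an active marker.
\end{itemize}
In the first two cases, whether a later core belongs to an active marker is determined by $y'_{[n',\infty)}$. So in all cases $y''$ has the desired pieces.

We can therefore join the two sequences of states through $w$. The resulting point of $W$ is left asymptotic to the first periodic point and right asymptotic to a shift of the second. Hence all cycles of the graph of $\mathbf{M}$ lie in one irreducible component, and $W$ is irreducible. By Lemma~\ref{lem:Dimension}, this component has the same nonzero eigenvalues as the primitive graph $G$. So it is primitive too. \qed
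\end{proof}

By Lemmas~\ref{lem:Dimension} and~\ref{lem:Mixing}, $W$ is a mixing SFT shift equivalent to $X$. This completes the proofs of Proposition~\ref{prop:Main} and Theorem~\ref{thm:Main}.

\section{Examples and Decidability Questions}

\subsection{Examples}

When $X = Y$, the identity is a factor code, so the hypothesis of Theorem~\ref{thm:Main} holds automatically.

\begin{corollary}
\label{cor:CA}
Let $X$ be a mixing SFT and let $Z \subset X$ be an SFT. A code $Z \to X$ is the restriction of a surjective code $X \to X$ if and only if it is preinjective. In particular, the restrictions of surjective cellular automata to SFTs are exactly the preinjective codes.
\end{corollary}

No enlargement of the alphabet is needed, however close $h(Z)$ is to $h(X)$.

\begin{example}
Let $Z \subset \{0,\ldots,5\}^\Z$ be the SFT whose allowed words of length two are $01$, $02$, $35$, $45$ and all words $aa$. Let $f$ replace $2$ by $1$ and $4$ by $3$. This code is preinjective, so it extends to a surjective cellular automaton on six symbols. It identifies ${}^\infty 0 1^\infty$ with ${}^\infty 0 2^\infty$, and ${}^\infty 3 5^\infty$ with ${}^\infty 4 5^\infty$. Hence no extension is left-closing or right-closing.
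\end{example}

Now let $Z \subset X$ be an arbitrary subshift. Let $Z_n$ be the SFT of points all of whose subwords of length $n$ occur in $Z$. Fix a local rule for $f : Z \to Y$. There is an $n_0$, at least the window length of this rule, such that for all $n \geq n_0$ we have $Z_n \subset X$ and the rule defines a code $f_n : Z_n \to Y$.

\begin{theorem}
\label{thm:General}
Let $X$ and $Y$ be as in Theorem~\ref{thm:Main}, and let $Z \subset X$ be any subshift. A code $f : Z \to Y$ extends to a factor code from $X$ onto $Y$ if and only if $f_n$ is preinjective for some $n \geq n_0$.
\end{theorem}

\begin{proof}
If $f_n$ is preinjective, extend it by Theorem~\ref{thm:Main}. Conversely, let $F$ be a factor code that extends $f$. Once $n$ is large enough for a window of length $n$ to contain the windows of both $F$ and $f$, we have $F|_{Z_n} = f_n$. So $f_n$ is preinjective by Lemma~\ref{lem:GoE}. \qed
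\end{proof}

Together with the results for $h(X) > h(Y)$ quoted in the introduction, this solves the extension problem for every mixing SFT $X$, every mixing SFT factor $Y$ of $X$, and every proper subshift $Z$ of $X$. The approximations in Theorem~\ref{thm:General} cannot be avoided.

\begin{example}
Let $Z \subset \{0,1,2\}^\Z$ be the sofic shift generated by the points ${}^\infty 0 a^\infty$ and ${}^\infty a 0^\infty$ for $a \in \{1,2\}$. Let $f$ replace $2$ by $1$. Then $f$ is preinjective and at most two-to-one. But $f_n$ identifies ${}^\infty 0 1^n 0^\infty$ with ${}^\infty 0 2^n 0^\infty$, so no surjective cellular automaton on three symbols extends $f$.
\end{example}

\subsection{Decidability Questions}

Preinjectivity of a code on an SFT is decidable, since it amounts to the absence of a diamond in a finite labeled graph. For a sofic domain, we can also bound the $n$ in Theorem~\ref{thm:General}.

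\begin{theorem}
Given $X$ and $Y$ as in Theorem~\ref{thm:Main}, a sofic shift $Z \subset X$ and a code $f : Z \to Y$, it is decidable whether $f$ extends to a factor code from $X$ onto $Y$. In particular, it is decidable whether a code on a sofic subshift of a full shift extends to a surjective cellular automaton.
\end{theorem}

\begin{proof}
A suitable $n_0$ can be computed from the input. Let $L$ be the set of pairs of words of $Z$, of equal length, on which the local rule gives the same output word. Over the alphabet of pairs of symbols, $L$ is a regular language closed under taking subwords. For $n \geq n_0$, two points lie in $Z_n$ and have the same image under $f_n$ exactly when all subwords of length $n$ of the pair lie in $L$.

Let $\mu$ be a morphism to a finite monoid that recognizes $L$. By Ramsey's theorem, we can compute $n_1 \geq n_0$ such that every word of length $n_1$ has a nonempty subword $u$ with $\mu(u)^2 = \mu(u)$. We claim that if $f_{2n_1}$ is not preinjective, then no $f_n$ with $n \geq n_0$ is.

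Take a pair of points showing that $f_{2n_1}$ is not preinjective, and cut it into blocks of length $n_1$. In each block, choose a subword $u$ as above and replace it by $u^n$. This does not change the image of the block under $\mu$, so the concatenation of any two consecutive new blocks lies in $L$. The new blocks have length at least $n$, so all subwords of length $n$ of the new pair lie in $L$. The two new points still differ in a finite nonempty set of coordinates. This proves the claim.

By Theorem~\ref{thm:General}, $f$ extends if and only if $f_{2n_1}$ is preinjective, and this can be checked. \qed
\end{proof}

\end{document}
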